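# P-values for classification at the cost of one observation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $X$ be a feature vector with unobserved class label $Y$, and let the training data contain $N$ observations from class $\theta$. Dümbgen, Igl and Munk showed that permutation p-values for the hypothesis $Y=\theta$ approach ideally calibrated ones if the test statistic converges, its limit has a continuous distribution and the class densities are positive. We determine what remains true without these assumptions. Any statistic trained on $N-1$ of these observations yields an exact p-value whose mean exceeds that of the ideally calibrated p-value by at most $1/(2N+2)$, for all distributions. This follows from an identity which also describes the risks of all exact p-values. For a single test level and for multiple use we prove a finite-sample bound in terms of the stability of pairwise comparisons. Some such assumption is necessary: if the statistic leaves out $m$ observations, the smallest worst-case errors of any procedure are of order $\sqrt{\log(2m)/m}$ and $1/\sqrt m$, respectively, however large $N$ is.

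## 1. Introduction

Consider a feature vector $X$ in a standard Borel space $\mathcal X$ with an unobserved label $Y\in\{1,\dots,L\}$, $L\ge2$. Write $w_b:=\mathbb P(Y=b)>0$, $P_b:=\mathcal L(X\mid Y=b)$ and $P:=\sum_b w_bP_b$. The training data $\mathcal D$ consist of $N_b\ge1$ vectors from each $P_b$, independent of each other and of $(X,Y)$. We fix a class $\theta$, put $N:=N_\theta$, and denote its training vectors by $X_1,\dots,X_N$.

A *p-value* is a possibly randomized function $\pi=\pi(X,\mathcal D)\in[0,1]$ such that
$$\mathbb P(\pi\le\alpha\mid Y=\theta)\le\alpha\quad\text{for all }\alpha\in(0,1)\text{ and all }P_1,\dots,P_L.\tag{1.1}$$
It is *exact* if equality always holds. Following Dümbgen, Igl and Munk [11], we use the risks
$$\mathcal R_\alpha(\pi):=\mathbb P(\pi>\alpha),\qquad \mathcal R(\pi):=\mathbb E\,\pi=\int_0^1\mathcal R_\alpha(\pi)\,d\alpha .$$
Summed over $\theta$, the former is the expected size of the prediction region for $Y$.

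Given a statistic $T$, the permutation p-value of [11] is
$$\frac{1+\#\{i\le N: T(X_i,\mathcal D_i(X))\ge T(X,\mathcal D)\}}{N+1},\tag{1.2}$$
where $\mathcal D_i(X)$ is $\mathcal D$ with $X$ substituted for $X_i$. The main result of that paper, Theorem 3.1, assumes that the $P_b$ have positive densities with respect to a common measure, that $T(X,\mathcal D)\to_pT^o(X)$, and that $T^o(X)$ has a continuous distribution. It concludes that (1.2) converges to the p-value obtained from $T^o$ when $P_\theta$ is known. Hence the risks converge, and the p-value is valid for *multiple use*: $\mathbb P(\pi\le\alpha\mid Y=\theta,\mathcal D)\le\alpha+o_p(1)$.

One would like these conclusions for every statistic and all distributions, in finite samples. We prove this for the risk $\mathcal R$, using a different p-value. For $\mathcal R_\alpha$ and for multiple use we show that no p-value achieves it with a bounded number of left-out observations, and we find the optimal order of the error.

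The p-value (1.2) is a class-conditional conformal p-value [22]. Sadinle et al. [18] study plug-in prediction regions under regularity conditions. Tibshirani et al. [19] treat universality and finite-sample optimality of conformal methods, and Bansal et al. [3] relate the mean p-value of a fixed statistic to the area under its ROC curve. For arbitrary learned statistics, the closest methods are leave-one-out cross-conformal prediction [21], the jackknife+ [4] and the tournament correction of Bhattacharyya et al. [6]. At nominal level $\alpha$ they guarantee error probability $2\alpha$. Gasparin [12] explains this factor through Wang's p\*-values [23] and restores level $\alpha$ with random thresholds. We remove the factor without increasing the conditional mean of the statistic.

Validity for multiple use holds for hold-out calibration [20]. Bian and Barber [7] showed that it can fail for full conformal prediction and the jackknife+. Liang and Barber [15] and Amann [2] recover it when the numerical values of $T$ are stable, using inflated regions or density bounds. Cheng et al. [9] use stability of comparisons for a sequential procedure. The negative results of [7] concern particular methods, whereas ours apply to every p-value.

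Section 2 contains the construction, the risk identity and its converse. Section 3 deals with single levels and multiple use. Section 4 analyses the underlying algorithm, and Section 5 describes the distributions behind the lower bounds. All proofs are in Section 6.

## 2. P-values from pairwise comparisons

### 2.1. Construction

Put $X_0:=X$. For $I\subset\{0,\dots,N\}$, let $\mathcal S_I$ consist of the vectors $X_i$, $i\notin I$, labelled $\theta$, together with the training data of the other classes. Thus $\mathcal S_0=\mathcal D$.

A *statistic of size $k$* is a real function $T(x,\mathcal D')$, where $\mathcal D'$ contains $k$ vectors of class $\theta$ and all data of the other classes, and $T$ is symmetric in those $k$ vectors. Large values speak against $\theta$. Ties are always broken by an independent uniform variable attached to each feature vector, which we suppress in the notation. The *ideally calibrated p-value* is
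$$\pi^T:=P_\theta\{z: T(z,\mathcal D')>T(X,\mathcal D')\},$$
where $\mathcal D'$ is $\mathcal D$ without $X_1,\dots,X_{N-k}$. It is uniform given $Y=\theta$ and $\mathcal D$, but it requires knowledge of $P_\theta$.

A *pair rule* is a function $h(z,x;\mathcal D')\in[0,1]$ of size $N-1$, symmetric in the same sense, with $h(z,x;\mathcal D')+h(x,z;\mathcal D')=1$. It is the probability of declaring $z$ less plausible than $x$. No transitivity is required. We write
$$h_{ij}:=h(X_i,X_j;\mathcal S_{ij}),\qquad \bar\pi^h:=\frac{1/2+\sum_{i=1}^Nh_{i0}}{N+1}.$$
A statistic of size $N-1$ defines the pair rule
$$h_T(z,x;\mathcal D'):=1\{T(z,\mathcal D')>T(x,\mathcal D')\}.$$
Up to ties and the constant $1/2$, $\bar\pi^{h_T}$ is the leave-one-out cross-conformal statistic. It need not satisfy (1.1).

**The sorted p-value.** Given the data, orient each pair independently, with $i\to j$ having probability $h_{ij}$. Start with $S=\{0,\dots,N\}$ and $R=0$, and repeat the following step. Draw a pivot $p$ uniformly from $S$, and put $S^+:=\{i\in S:i\to p\}$ and $S^-:=\{i\in S:p\to i\}$.

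- If $0\in S^+$, replace $S$ with $S^+$.
- If $0\in S^-$, add $\#S^++1$ to $R$ and replace $S$ with $S^-$.
- If $p=0$, add $\#S^+$ to $R$ and stop.

With an independent uniform variable $V$ on $[0,1]$, define
$$\pi^h:=\frac{R+V}{N+1}.$$

Thus $R$ is the position of $X$ after randomized quicksort. Ailon and Mohri [1] discovered that quicksort preserves the expected bipartite ranking loss of a non-transitive preference function. Numminen et al. [17] applied quicksort to leave-pair-out comparisons in order to estimate ROC curves.

For $T$ of size $N$, the comparisons $h_{ij}=1\{T(X_i,\mathcal S_i)>T(X_j,\mathcal S_j)\}$ also form a pair rule. It is transitive, and $\pi^h$ is then the tie-broken version of (1.2).

### 2.2. The risk identity and its converse

**Theorem 2.1.**

*(a) For every pair rule $h$, the p-value $\pi^h$ is exact and $\mathbb E(\pi^h\mid X,\mathcal D)=\bar\pi^h$. In particular, for every statistic $T$ of size $N-1$, all $P_1,\dots,P_L$ and every class $b$,*
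$$\mathbb E(\pi^{h_T}\mid Y=b)=\frac{1/2+N\,\mathbb E(\pi^T\mid Y=b)}{N+1}.\tag{2.1}$$

*(b) For every pair rule $h$ there is also an exact p-value $\tilde\pi^h$ with $\mathbb E(\tilde\pi^h\mid X,\mathcal D)=\bar\pi^h$ and $\tilde\pi^h\le2\bar\pi^h$ almost surely.*

*(c) Conversely, let $\pi$ be any exact p-value which is symmetric in the training vectors within each class. Then $\mathbb E(\pi\mid X,\mathcal D)=\bar\pi^h$ for some pair rule $h$.*

The symmetry in (c) can be obtained by shuffling the data, which changes no risk. So the constraint of exact validity can be eliminated: the attainable risk functions are precisely $(1/2+N\,\mathbb E h_{10})/(N+1)$, where $h$ ranges over all pair rules.

Parts (a) and (b) use only exchangeability, so they apply equally to conformal regression and to the comparisons of [6]. By (b), the region $\{\tilde\pi^h>\alpha\}$ has exact coverage $1-\alpha$. It is contained in the region of [4, 6] at nominal level $\alpha/2$, whose guaranteed coverage is $1-\alpha$.

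### 2.3. Optimal p-values

Let $w_\theta(x):=\mathbb P(Y=\theta\mid X=x)$, so that $f_\theta:=w_\theta(\cdot)/w_\theta$ is the density of $P_\theta$ with respect to $P$. Put $T^*:=-f_\theta$, $h^*:=h_{T^*}$ and $\pi^*:=\pi^{T^*}$. This is the optimal p-value of [11], randomized in case of ties. The *regret* of a pair rule is
$$\rho(h):=\tfrac12\,\mathbb E\Big(|f_\theta(X')-f_\theta(X'')|\;|h-h^*|(X',X'';\mathcal S_{01})\Big),$$
where $X',X''\sim P$ are independent of each other and of the data.

**Corollary 2.2.** *Let $\mathcal R_N^*:=(1/2+N\mathcal R(\pi^*))/(N+1)$. For all pair rules, all distributions and all $\alpha\in(0,1)$,*
$$\mathcal R(\pi^h)=\mathcal R_N^*+\frac N{N+1}\,\rho(h),\tag{2.2}$$
$$0\le\mathcal R_\alpha(\pi^h)-\mathcal R_\alpha(\pi^*)\le\sqrt{\frac{2\rho(h)+(N+1)^{-1}}{\alpha}}.\tag{2.3}$$
*Moreover, for any family of joint distributions of $(X,Y)$,*
$$\inf_{\pi\text{ exact}}\ \sup\big(\mathcal R(\pi)-\mathcal R^*_N\big)=\frac N{N+1}\,\inf_h\ \sup\rho(h),$$
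*where the suprema run over that family.*

Thus $\mathcal R(\pi^h)\to\mathcal R(\pi^*)$ as $N\to\infty$ if and only if $\rho(h)\to0$. Neither continuity nor positivity of densities is involved.

If $T=-\widehat w$ for an estimator $\widehat w$ of $w_\theta(\cdot)$, a wrongly ordered pair has a difference in $w_\theta(\cdot)$ of at most the sum of its two estimation errors. This gives the familiar bound $\rho(h_T)\le\mathbb E|\widehat w(X)-w_\theta(X)|/w_\theta$; cf. [10]. Hence every $L^1$-rate for $\widehat w$ carries over to $\mathcal R$.

**Example 2.3.** No such bound holds for (1.2). Let $T(x,\mathcal D')$ be $T^*(x)$ plus twice the sum of $T^*$ over the vectors of class $\theta$ in $\mathcal D'$. This statistic orders the feature space optimally, so $\mathcal R(\pi^{h_T})=\mathcal R_N^*$. At size $N$, however,
$$T(X_i,\mathcal S_i)=2\sum_{j=0}^NT^*(X_j)-T^*(X_i).$$
So (1.2) uses the reverse order, and its risk is at least $1-\mathcal R_N^*$.

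## 3. Single levels and multiple use

### 3.1. A finite-sample approximation

Let $N\ge2$, and let $T^o$ be any statistic of size $N-2$. It serves only as a reference and may depend on the unknown distributions. For distinct $i,j\in\{0,1,2\}$ put
$$G_{ij}:=1\{T^o(X_i,\mathcal S_{012})>T^o(X_j,\mathcal S_{012})\},\qquad \delta:=\max_{i,j}\mathbb E|h_{ij}-G_{ij}|.$$

**Theorem 3.1.** *Let $X$ be independent of $\mathcal D$, with an arbitrary distribution. For every pair rule $h$,*
$$\big(\mathbb E(\pi^h-\pi^{T^o})^2\big)^{1/2}\le6\sqrt\delta+N^{-1/2}.\tag{3.1}$$
*If $\delta$ is computed with $X\sim P_\theta$, then*
$$\mathbb E\sup_{\alpha\in(0,1)}\big|\mathbb P(\pi^h\le\alpha\mid Y=\theta,\mathcal D)-\alpha\big|^3\le3\big(6\sqrt\delta+N^{-1/2}\big)^2.\tag{3.2}$$

For instance, let $h=h_T$ and let $T^o$ be the same method trained on one observation less. Then $\delta$ is the probability that deleting one observation reverses the order of two further points. No limit of $T$ has to exist, and the feature space may change with $N$.

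### 3.2. Asymptotic properties

Here the distributions are fixed, and hypotheses refer to all sequences of group sizes with $n:=\sum_bN_b\to\infty$ and $N_b/n\to w_b$. Let $\mathcal I_\alpha(b):=\mathbb P(\pi^h>\alpha\mid Y=b,\mathcal D)$. Let $\widehat{\mathcal I}_\alpha(b)$ be the fraction of training vectors of class $b$ whose p-value, computed from the remaining data, exceeds $\alpha$.

**Corollary 3.2.** *Suppose that one of the following holds.*

*(i) Given $Y=\theta$, $T(X,\mathcal D')\to_pT^o(X)$ for a fixed function $T^o$, and $T^o(X)$ has a continuous distribution. The rule $h$ is $h_T$ or the rule belonging to (1.2), and $P_b\ll P_\theta$.*

*(ii) $\rho(h)\to0$, and $T^o(X):=T^*(X)$ has a continuous distribution given $Y=\theta$. The class $b$ is arbitrary.*

*Then $\pi^h-\pi^{T^o}\to_p0$ given $Y=b$. For each $\alpha\in(0,1)$, both $\mathcal I_\alpha(b)$ and $\widehat{\mathcal I}_\alpha(b)$ converge in probability to $\mathbb P(\pi^{T^o}>\alpha\mid Y=b)$.*

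Up to tie-breaking, case (i) contains Theorem 3.1 of [11]. Case (ii) allows different supports and does not require the statistic to converge.

### 3.3. Impossibility of dropping all assumptions

Let $T$ have size $N-m$, where $0\le m\le N$. Consider the following requirements on a p-value $\pi$, each for all $P_1,\dots,P_L$ and all classes $b$.

**(R1)** $\mathbb E(\pi\mid Y=b)\le\mathbb E(\pi^T\mid Y=b)+\varepsilon$.

**(R2)** $\mathbb P(\pi>\alpha\mid Y=b)\le\mathbb P(\pi^T>\alpha\mid Y=b)+\varepsilon$ for one fixed $\alpha\in(0,1)$.

**(R3)** Requirement (R1) holds, and $\mathbb E\,\kappa(\mathcal D)^2\le\varepsilon^2$, where
$$\kappa(\mathcal D):=\sup_{t\in(0,1)}\big(\mathbb P(\pi\le t\mid Y=\theta,\mathcal D)-t\big)_+ .$$

Let $\varepsilon_j(m)$ be the infimum of all $\varepsilon$ such that, for every feature space and every $T$ of size $N-m$, some p-value satisfies (R$j$). The p-value may be tailored to $T$ in any way and need not be exact.

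**Theorem 3.3.** *Let $L\ge2$ and the group sizes be arbitrary. Then $\varepsilon_1(0)=1/2$, and for $1\le m\le N$,*
$$\frac1{2e(N+1)}\le\varepsilon_1(m)\le\frac1{2(N+1)},$$
$$\frac{\min(\alpha,1-\alpha)}{100}\sqrt{\frac{\log(2m)}m}\le\varepsilon_2(m)\le\frac3\alpha\sqrt{\frac{\log(2m)}m},$$
$$\frac1{40\sqrt m}\le\varepsilon_3(m)\le\frac2{\sqrt m}.$$

For the mean, leaving out one observation is therefore necessary and sufficient. For a single level and for multiple use, the upper bounds come from calibrating on the $m$ held-out observations alone. In the worst case, reusing the other $N-m$ observations gains at most a constant factor.

The statistics in the lower bounds are artificial. Their role is to show that Theorem 3.1 cannot do without a term like $\delta$. We do not claim that the exponent in (3.2) or the dependence on $\alpha$ in Theorem 3.3 is optimal.

## 4. Computational aspects

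An arrow has to be computed only when the algorithm asks for it. The next lemma bounds the cost and the extra randomness. Its first assertion is a special case of [1, Theorem 3].

**Lemma 4.1.** *Fix any orientation of the pairs in $\{0,\dots,N\}$. Let $d:=\#\{i:i\to0\}$, and let $c$ be the number of cyclic triangles containing $0$. Then*
$$\mathbb ER=d,\qquad\operatorname{Var}(R)\le c,$$
*and the expected number of arrows inspected is at most $4N$.*

Thus $\pi^{h_T}$ needs at most $4N$ fits on average, compared with $N+1$ for (1.2). As with (1.2), and unlike the jackknife+, these fits may involve the new observation. The version $\tilde\pi^h$ uses all $\binom{N+1}2$ comparisons.

## 5. Distributions with hidden checks

The lower bounds use additive secret sharing, as in Ito et al. [13]. Fix integers $k\ge1$ and $K\ge k$, and a probability density $q$ on $[0,1)$.

A point of the space $\mathcal V$ consists of a *name* $u\in\{1,\dots,K\}$ and one coordinate in $[0,1)$ for each $k$-set $e\subset\{1,\dots,K\}$ containing $u$. Let $O$ be the uniform distribution on $\mathcal V$. If $k$ points have distinct names forming the set $e$, their *check* is the sum modulo one of their $e$-coordinates.

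Draw a *secret* $s$ as follows. Independently for each $e$, draw a number with density $q$, and then $k$ shares, one for each $u\in e$, uniformly subject to having this sum modulo one. This defines one point of $\mathcal V$ for each name. Let $P_s$ be uniform on these $K$ points.

For a sample $\mathcal D'$ of $r\ge k-1$ points, put $B:=\binom r{k-1}$ and
$$g(v,\mathcal D'):=B^{-1/2}\sum\Phi^{-1}(\text{check}),$$
where $\Phi$ is the standard gaussian distribution function. The sum runs over all $k$-sets consisting of $v$ and $k-1$ points of $\mathcal D'$. If the $r+1$ names are not distinct, let $g$ be $\Phi^{-1}$ of the first share coordinate of $v$. For every $\mathcal D'$, the variable $g(\cdot,\mathcal D')$ is standard gaussian under $O$.

In what follows, $o(1)$ refers to $K\to\infty$ with everything else fixed.

**Lemma 5.1.** *(a) Averaged over $s$, a sample of $r$ points from $P_s$ is within $o(1)$ in total variation of the distribution with density $\Lambda_r:=\prod q(\text{check})$ with respect to $O^{\otimes r}$. The product runs over all $k$-subsets of the sample, and $\Lambda_r:=1$ if two names coincide.*

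*(b) For $0\le m\le N$ and $\nu\in\mathbb R$, one can choose $k$ and $q>0$, independently of $K$, such that*
$$\int\Lambda_N^2\,dO^{\otimes N}\le e^{15m\nu^2},\qquad\int\Lambda_N^{-1}\,dO^{\otimes N}\le e^{15m\nu^2},$$
*and the following holds. If $\mathcal D'$ consists of $N-m$ points from $P_s$, the distribution function of $g(\cdot,\mathcal D')$ under $P_s$ converges uniformly in probability to $\Phi(\cdot-\nu)$.*

So the statistic sees a shift $\nu$ in each new observation, while the whole training sample carries only as much information about it as about $m$ such observations.

## 6. Proofs

*Proof of Lemma 4.1.* At a given step let $A:=\{i\in S:i\to0\}$ and $B:=\{i\in S:0\to i\}$. Call $(a,b)\in A\times B$ cyclic if $b\to a$, and let $c_i$ be the number of cyclic pairs containing $i$.

Consider $Z:=R+\#A$, with $A:=\emptyset$ after stopping. It starts at $d$ and ends at the final value of $R$. A pivot $a\in A$ increases $Z$ by $c_a$, a pivot $b\in B$ decreases it by $c_b$, and the pivot $0$ leaves it unchanged. Since $\sum_Ac_a=\sum_Bc_b$, the process $Z$ is a martingale, and $\mathbb ER=d$. The conditional variance of its increment is
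$$\Big(\sum_Ac_a^2+\sum_Bc_b^2\Big)\Big/\#S.\tag{6.1}$$

A pivot $a\in A$ removes every $b\in B$ with $b\to a$, and so destroys at least $\sum_{b\in B:\,b\to a}c_b$ cyclic pairs. Summing over $a$ gives $\sum_Bc_b^2$. Likewise, the pivots in $B$ together destroy at least $\sum_Ac_a^2$ cyclic pairs. Hence (6.1) is at most the expected decrease in the number of cyclic pairs. Summing over the steps gives $\operatorname{Var}(R)\le c$.

A step inspects $\ell:=\#S-1$ arrows. Count the ordered pairs $(p,i)$ in $S\setminus\{0\}$ such that $i$ survives the pivot $p$. Two elements of $A$, or two of $B$, contribute one such pair, and a mixed pair contributes at most two. The total is at most $\binom\ell2+\#A\,\#B\le3\ell^2/4$. So the next step costs at most $3\ell/4$ on average, and the expected total is at most $4N$. $\square$

*Proof of Theorem 2.1.* (a) Applying the pivot step recursively to both $S^+$ and $S^-$ produces an ordering of all $N+1$ indices, in which $R$ indices precede $0$. This procedure treats the indices symmetrically. Given $Y=\theta$, the array $(h_{ij})$ is exchangeable. Hence $R$ is uniform on $\{0,\dots,N\}$, and $\pi^h$ is exact.

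By Lemma 4.1, the conditional mean of $R$ given the data is $\sum_ih_{i0}$. For $h=h_T$, integrating out $X_1$ in $h_{10}$ gives $\pi^T$. This proves (2.1).

(b) We use the left-curtain coupling of Beiglböck and Juillet [5], which is elementary here. Let $M:=N+1$ and $\mu_i:=(1/2+\sum_{j\ne i}h_{ji})/M$, so that $\mu_0=\bar\pi^h$. Counting the pairs within a set $I$ gives Landau's inequalities [14]:
$$\sum_{i\in I}\mu_i\ge\frac{(\#I)^2}{2M},\qquad\sum_{i\in I}(1-\mu_i)\ge\frac{(\#I)^2}{2M}.\tag{6.2}$$
Sort the values as $\mu_{(1)}\le\dots\le\mu_{(M)}$, breaking ties uniformly at random.

We construct disjoint sets $B_1,\dots,B_M\subset\mathbb R$, each a finite union of intervals. Let $C_k$ be the closure of $B_1\cup\dots\cup B_k$, with $C_0:=\emptyset$. Given $C_{k-1}$, slide an interval $J$ along the line such that $J\setminus C_{k-1}$ always has length $1/M$. The barycentre of $J\setminus C_{k-1}$ moves continuously from $-\infty$ to $\infty$. Let $B_k$ be this set when its barycentre equals $\mu_{(k)}$.

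By induction, each $B_i$ with $i\le k$ lies within one component of $C_k$. So the component $[a,b]$ containing $B_k$ is, up to finitely many points, the union of the $B_i$ over some $I\subset\{1,\dots,k\}$. Therefore
$$b-a=\frac{\#I}M,\qquad\frac{a+b}2=\frac1{\#I}\sum_{i\in I}\mu_{(i)}\le\mu_{(k)}.$$
By (6.2), $a\ge0$ and $b\le1$. Consequently $b\le a+b\le2\mu_{(k)}$.

The sets $B_k$ have total length one, so they partition $[0,1]$ up to a null set. Draw $\tilde\pi^h$ uniformly from the set belonging to the index $0$. Its conditional mean is $\mu_0$, and it is at most $2\mu_0$. Given $Y=\theta$ and the sorted values, the position of the index $0$ is uniform by exchangeability. Hence $\tilde\pi^h$ is exact.

(c) Fix $x_0,\dots,x_N$ and the data of the other classes. Let $F_i$ be the distribution function of $\pi$ when $x_i$ is the new observation and the other $x_j$ are the training vectors of class $\theta$.

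Let each $P_b$ be a mixture of point masses at the given vectors of class $b$, with weights proportional to variables $p_j>0$. After clearing denominators, the equation $\mathbb P(\pi\le t\mid Y=\theta)=t$ is a polynomial identity in the $p_j$. Comparing the coefficients of $\prod_jp_j$ and using symmetry gives
$$\sum_{i=0}^NF_i(t)=(N+1)t\quad\text{for }0<t<1.$$
In particular, the $F_i$ are continuous.

Let $\pi_i\sim F_i$ be independent, and define $h_{ji}:=\mathbb P(\pi_j<\pi_i)$. This depends on $(x_j,x_i)$ and symmetrically on the other $x$'s, so it defines a pair rule. Finally,
$$(N+1)\,\mathbb E\pi_0=\sum_{j=0}^N\mathbb EF_j(\pi_0)=\frac12+\sum_{j=1}^Nh_{j0}.\qquad\square$$

*Proof of Corollary 2.2.* With $X',X''$ as in the definition of $\rho$, and $h$ evaluated at $(X',X'';\mathcal S_{01})$, symmetrization gives
$$\mathbb Eh_{10}=\tfrac12\,\mathbb E\big(h\,f_\theta(X')+(1-h)f_\theta(X'')\big).$$
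The rule $h^*$ minimizes the integrand, and the excess for $h$ is $|f_\theta(X')-f_\theta(X'')|\,|h-h^*|$. Thus $\mathbb Eh_{10}=\mathcal R(\pi^*)+\rho(h)$. Theorem 2.1(a) now yields (2.2), and together with Theorem 2.1(c) it yields the minimax identity.

Put $\beta(t):=\mathbb P(\pi^h\le t)$ and $\beta^*(t):=\mathbb P(\pi^*\le t)$. By the Neyman–Pearson lemma, $\beta\le\beta^*$ and $\beta^*$ is concave. Let $\gamma:=\beta^*(\alpha)-\beta(\alpha)$. For $t\le\alpha$,
$$\beta^*(t)-\beta(t)\ge(t/\alpha)\beta^*(\alpha)-\beta(\alpha)\ge\gamma-(1-t/\alpha).$$
Integrating over $[\alpha(1-\gamma),\alpha]$ gives
$$\frac{\alpha\gamma^2}2\le\mathcal R(\pi^h)-\mathcal R(\pi^*)\le\rho(h)+\frac1{2(N+1)}.\qquad\square$$

*Proof of Theorem 3.1.* Write $\|\cdot\|$ for the $L^2$-norm, $H_{ij}:=1\{i\to j\}$, $d:=\sum_iH_{i0}$ and $U:=\pi^{T^o}$. Then
$$\pi^h-U=\frac{R-d}{N+1}+\frac N{N+1}\Big(\frac dN-U\Big)+\frac{V-U}{N+1}.\tag{6.3}$$
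The last term is at most $1/(2\sqrt N)$ in absolute value.

The comparisons $G_{ij}$ are transitive, and $\mathbb P(H_{ij}\ne G_{ij})\le\delta$. So the triangle $\{0,1,2\}$ is cyclic with probability at most $3\delta$. By Lemma 4.1, $\|R-d\|^2\le3\delta\binom N2$, and the first term of (6.3) has norm at most $\sqrt{3\delta/2}$.

For the middle term we use a covariance argument of the kind familiar from stability theory [8]. Let $U_i:=\mathbb E(h_{i0}\mid\mathcal S_i)$. For $i=1,2$ we have $U=\mathbb E(G_{i0}\mid\mathcal S_i)$, and hence
$$h_{i0}-U_i=(G_{i0}-U)+\xi_i,\qquad\mathbb E(\xi_i\mid\mathcal S_i)=0,\qquad\|\xi_i\|^2\le\delta.$$
Now $G_{10}-U$ is a function of $\mathcal S_2$, and $G_{20}-U$ is a function of $\mathcal S_1$. Since the arrows are independent given the data,
$$\mathbb E(H_{10}-U_1)(H_{20}-U_2)=\mathbb E\,\xi_1\xi_2\le\delta .$$
Also $\|H_{i0}-U_i\|^2\le1/4$. By exchangeability of $X_1,\dots,X_N$,
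$$\Big\|\frac1N\sum_{i=1}^N(H_{i0}-U_i)\Big\|\le\frac1{2\sqrt N}+\sqrt\delta.$$
Jensen's inequality shows that $\|U_1-U\|$ and $\|U_2-U\|$ are at most $\sqrt\delta$. By exchangeability, $\|U_i-U_1\|\le2\sqrt\delta$ for all $i$, so $\|U_i-U\|\le3\sqrt\delta$. Adding up gives (3.1), because $\sqrt{3/2}+4<6$.

For (3.2), condition on $Y=\theta$ and $\mathcal D$, so that $U$ is uniform. Suppose that the event $\{\pi^h\le\alpha\}$ has conditional probability $\alpha+\gamma$ with $\gamma>0$. On this event $|\pi^h-U|\ge(U-\alpha)_+$. So the conditional mean of $(\pi^h-U)^2$ is at least $\int_0^\gamma t^2dt=\gamma^3/3$. The case $\gamma<0$ is symmetric. Take the supremum over $\alpha$, then expectations, and apply (3.1). $\square$

*Proof of Corollary 3.2.* We first show that $\delta\to0$ for $X\sim P_\theta$. In this case $\delta=\mathbb E|h_{10}-G_{10}|$ by exchangeability. In case (i), the two values compared by $h_{10}$ converge in probability to $T^o(X_1)$ and $T^o(X_0)$, which differ almost surely. In case (ii), $P_\theta\le P/w_\theta$ implies that for every $\gamma>0$,
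$$\delta\le\mathbb P\big(|f_\theta(X_1)-f_\theta(X_2)|\le\gamma\big)+\frac{2\rho(h)}{w_\theta^2\gamma}.$$
So $\delta\to0$ in both cases.

By (3.1), the bounded function $x\mapsto\mathbb E(|\pi^h-\pi^{T^o}|\mid X=x)$ tends to zero in $P_\theta$-measure. It therefore does so under any finite measure that is absolutely continuous with respect to $P_\theta$. This settles case (i), and case (ii) on the set $\{f_\theta>0\}$. On $\{f_\theta=0\}$ we have $\pi^*=0$, and Theorem 2.1(a) gives
$$\mathbb E\big(\pi^h\,1\{f_\theta(X)=0\}\big)\le\frac1{2(N+1)}+\rho(h)\to0.$$

In both cases $\mathbb P(\pi^{T^o}=\alpha\mid Y=b)=0$. Hence, given $Y=b$, the indicators of $\pi^h>\alpha$ and $\pi^{T^o}>\alpha$ differ with probability tending to zero. This proves the claim for $\mathcal I_\alpha(b)$. Applied with $N_b-1$ in place of $N_b$, it shows that $\widehat{\mathcal I}_\alpha(b)$ differs by $o_p(1)$ from the fraction of class-$b$ vectors with $\pi^{T^o}>\alpha$. The law of large numbers completes the proof. $\square$

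*Proof of Lemma 5.1.* (a) The names in the sample are distinct with probability $1-o(1)$. Condition on distinct names. Shares belonging to different sets $e$ are independent. If not all names of $e$ occur in the sample, the observed shares of $e$ are independent and uniform. Otherwise they have joint density $q(\text{check})$. This gives $\Lambda_r$.

(b) For $m=0$ take $k:=N+1$, and otherwise take $k:=\lceil N/(2m)\rceil$. Put
$$B:=\binom{N-m}{k-1},\qquad\mu:=\frac\nu{\sqrt B},\qquad q:=\exp\big(\mu\Phi^{-1}-\mu^2/2\big).$$
Then $\int q^2=\int q^{-1}=e^{\mu^2}$. Under $O^{\otimes N}$, given distinct names, the checks are independent and uniform. So both integrals in the lemma are at most $\exp\big(\nu^2\binom Nk/B\big)$.

For $m=0$ we have $\binom Nk=0$. For $m\ge1$,
$$\frac{\binom Nk}B=\frac Nk\prod_{j=N-m+1}^{N-1}\Big(1+\frac{k-1}{j-k+1}\Big),\qquad\frac Nk\le2m.$$
The product equals one if $k=1$ or $m=1$. Otherwise $N>2m$ and $k-1<N/(2m)\le N/4$, so $j-k+1>N/4$. Each factor is then at most $1+2/m$. Thus $\binom Nk/B\le2e^2m<15m$.

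Finally, condition on distinct names in $\mathcal D'$. The values of $g(\cdot,\mathcal D')$ at the other $K-N+m$ support points of $P_s$ involve disjoint collections of checks. They are therefore independent with distribution $\mathcal N(\nu,1)$, and the Glivenko–Cantelli theorem applies. $\square$

*Proof of Theorem 3.3.* Write $\ell_m:=\sqrt{\log(2m)/m}$.

**Upper bounds.** An independent uniform p-value gives $\varepsilon_1(0)\le1/2$. For $m\ge1$, apply Theorem 2.1(a) to the pair rule that trains $T$ on a random subset of $N-m$ of the available vectors of class $\theta$. This gives $\varepsilon_1(m)\le1/(2N+2)$.

Next, train $T$ without $X_1,\dots,X_m$. Let $\pi:=(W+V)/(m+1)$, where $W$ counts the held-out vectors with a larger value of $T$ than $X$. This p-value is exact and satisfies (R1) with $\varepsilon=1/(2m+2)$. Moreover, $W=m\widehat F(\pi^T)$ almost surely, where $\widehat F$ is the empirical distribution function of the ideally calibrated p-values of the held-out vectors. These are independent and uniform. Hence
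$$\kappa(\mathcal D)\le\|\widehat F-\mathrm{id}\|_\infty+\frac1{m+1}.$$
Massart's inequality [16], $\mathbb P(\|\widehat F-\mathrm{id}\|_\infty>t)\le2e^{-2mt^2}$, gives $\mathbb E\|\widehat F-\mathrm{id}\|_\infty^2\le1/m$. So $\varepsilon_3(m)\le2/\sqrt m$.

For (R2), let $\alpha':=\min(1,\alpha+\ell_m/2+1/m)$. Whenever $\pi\le\alpha'$, redraw it uniformly from $[0,\alpha']$. This preserves exactness. Given $\pi^T\le\alpha$, Hoeffding's inequality shows that $\pi>\alpha'$ has probability at most $e^{-m\ell_m^2/2}=(2m)^{-1/2}$. Thus
$$\varepsilon_2(m)\le(2m)^{-1/2}+1-\alpha/\alpha'\le3\ell_m/\alpha.$$

**Lower bound for $\varepsilon_1(m)$, $m\ge1$.** Let $\mathcal X=\{0,1\}$ and $T(x)=x$. Let $P_\theta$ be the point mass at $0$ and all other $P_b$ the point mass at $1$. Then $\pi^T=0$ given $Y=b\ne\theta$.

Apply (1.1) with $P_\theta$ replaced by the Bernoulli distribution with parameter $p=1/(N+1)$. In the original model this yields $p(1-p)^N\,\mathbb P(\pi\le t\mid Y=b)\le t$ for all $t$. Therefore
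$$\mathbb E(\pi\mid Y=b)\ge\frac{p(1-p)^N}2\ge\frac1{2e(N+1)}.$$

**Lower bounds for $\varepsilon_1(0)$ and $\varepsilon_3(m)$.** Use Lemma 5.1(b) with $\nu<0$. Let $\mathcal X=\mathcal V$, $T=g$, $P_\theta=P_s$ and $P_b=O$ for $b\ne\theta$. Averaged over $s$,
$$\mathbb E(\pi^T\mid Y=b)=\Phi(\nu/\sqrt2)+o(1).$$
Let $\mathbb E_O$ refer to the model in which all classes have distribution $O$, and put $\psi(\mathcal D):=\mathbb E_O(\pi\mid\mathcal D)$. By (R1) and Lemma 5.1(a),
$$\mathbb E_O(\Lambda_N\psi)\le\Phi(\nu/\sqrt2)+\varepsilon+o(1).\tag{6.4}$$

If $m=0$, then $\Lambda_N=1$, and $\mathbb E_O\psi\ge1/2$ by (1.1). Letting $K\to\infty$ and then $\nu\to-\infty$ gives $\varepsilon\ge1/2$.

If $m\ge1$, take $\nu:=-(15m)^{-1/2}$. In the model $\mathbb E_O$ we have $\psi\ge1/2-\kappa$. By (R3) and the Cauchy–Schwarz inequality, the left side of (6.4) is at least $1/2-\sqrt e\,\varepsilon$. Since $1/2-\Phi(-x)\ge0.39x$ for $0\le x\le0.2$,
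$$\varepsilon\ge\frac{0.39}{(1+\sqrt e)\sqrt{30m}}\ge\frac1{40\sqrt m}.$$

**Lower bound for $\varepsilon_2(m)$.** Fix $b\ne\theta$ and let $\mathcal X=\mathcal V\times\mathcal V'$. The first factor is that of Lemma 5.1(b) with $\nu:=-\ell_m/\sqrt{60}$, so $e^{15m\nu^2}=(2m)^{1/4}$. Its statistic $g$ is trained on $N-m$ vectors of class $\theta$.

The second factor is the construction of Section 5 with $k'=N_b+1$, uniform distribution $O'$ and an independent secret $s'$. Its statistic $g'$ is trained on the $N_b$ vectors of class $b$. Put $t:=\Phi(g')$. For distinct names, $t$ is the single check formed by a point and these vectors. Under $O'$ it is uniform, whatever the training data.

With $a:=\min(\alpha,1-\alpha)$, define
$$T:=\begin{cases}2&\text{if }t\le a,\ g>0,\\-2&\text{if }t\le a,\ g\le0,\\-t&\text{if }t>a.\end{cases}$$
We take $P_\theta$ to be $O\otimes O'$ or $P_s\otimes O'$. With $\omega:=P_\theta\{g>0\}$,
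$$\pi^T=t-a(1-\omega)\quad\text{whenever }t>a.\tag{6.5}$$
Let $\eta:=(1/2-\Phi(\nu))/2$, and consider the disjoint subintervals
$$I_1:=[0,\alpha+a/2],\qquad I_2:=(\alpha+a/2,\ \alpha+a/2+a\eta]$$
of $[0,1]$.

Let $\mathbb P_j$ be the model in which all vectors have distribution $O\otimes O'$, conditioned on $t\in I_j$. Put $\beta_j:=\mathbb P_j(\pi\le\alpha)$. By (1.1),
$$|I_1|\beta_1+|I_2|\beta_2\le\alpha.\tag{6.6}$$
We apply (R2) twice, averaging over the secrets. In application $j$ we take $P_b=O\otimes P'_{s'}$, where the check density $q'$ is uniform on $I_j$. Classes other than $\theta$ and $b$ have distribution $O\otimes O'$. Note that $T$, and hence $\pi$, is the same in both applications.

First let $j=1$ and $P_\theta=O\otimes O'$. By Lemma 5.1(a), the law of $(X,\mathcal D)$ given $Y=b$ is within $o(1)$ of $\mathbb P_1$. Here $\omega=1/2$, so (6.5) shows that $\{\pi^T\le\alpha\}\subset\{t\in I_1\}$. Hence $\mathbb P_1(\pi^T\le\alpha)=\alpha/|I_1|$, and (R2) gives $\beta_1\ge\alpha/|I_1|-\varepsilon-o(1)$. By (6.6),
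$$a\eta\,\beta_2\le\varepsilon+o(1).\tag{6.7}$$

Now let $j=2$ and $P_\theta=P_s\otimes O'$. The law of $(X,\mathcal D)$ given $Y=b$ is within $o(1)$ of $\Lambda_N\,d\mathbb P_2$. Since $\omega\to_p\Phi(\nu)=1/2-2\eta$, formula (6.5) shows that $\pi^T\le\alpha$ with probability $1-o(1)$. So (R2) gives
$$\int\Lambda_N1\{\pi>\alpha\}\,d\mathbb P_2\le\varepsilon+o(1).$$
Under $\mathbb P_2$, the first components of the class-$\theta$ sample still have distribution $O^{\otimes N}$. The Cauchy–Schwarz inequality and Lemma 5.1(b) therefore yield
$$(1-\beta_2)^2\le(\varepsilon+o(1))\,(2m)^{1/4}.\tag{6.8}$$

If $\beta_2\ge1/2$ for arbitrarily large $K$, then (6.7) gives
$$\varepsilon\ge\frac{a\eta}2\ge\frac{0.39\,a\,\ell_m}{4\sqrt{60}}\ge\frac{a\,\ell_m}{100}.$$
Otherwise (6.8) gives $\varepsilon\ge(2m)^{-1/4}/4\ge\ell_m/(4\sqrt2)$, which is larger. $\square$

## References

[1] Ailon, N. and M. Mohri (2008). An efficient reduction of ranking to classification. *Proc. COLT.* arXiv:0710.2889.

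[2] Amann, N. (2025). Conditional validity and a fast approximation formula of full conformal prediction sets. arXiv:2508.05272.

[3] Bansal, V., T. Chen and J.G. Scott (2025). Conformal C2ST: Turning weak classifiers into strong two-sample tests. arXiv:2507.17026.

[4] Barber, R.F., E.J. Candès, A. Ramdas and R.J. Tibshirani (2021). Predictive inference with the jackknife+. *Ann. Statist.* **49**, 486–507.

[5] Beiglböck, M. and N. Juillet (2016). On a problem of optimal transport under marginal martingale constraints. *Ann. Probab.* **44**, 42–106.

[6] Bhattacharyya, A., B. Zhang and R.F. Barber (2026). Approximating full conformal prediction: distribution free guarantees via the tournament correction. arXiv:2605.29200.

[7] Bian, M. and R.F. Barber (2023). Training-conditional coverage for distribution-free predictive inference. *Electron. J. Statist.* **17**, 2044–2066.

[8] Bousquet, O. and A. Elisseeff (2002). Stability and generalization. *J. Mach. Learn. Res.* **2**, 499–526.

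[9] Cheng, C., R. Liang and R.F. Barber (2026). Rolling conformal prediction in sequential model training. arXiv:2609.26951.

[10] Clémençon, S., G. Lugosi and N. Vayatis (2008). Ranking and empirical minimization of U-statistics. *Ann. Statist.* **36**, 844–874.

[11] Dümbgen, L., B.-W. Igl and A. Munk (2008). P-values for classification. *Electron. J. Statist.* **2**, 468–493.

[12] Gasparin, M. (2026). Jackknife+: new insights, extensions and merging. arXiv:2612.13491.

[13] Ito, M., A. Saito and T. Nishizeki (1987). Secret sharing scheme realizing general access structure. *Proc. IEEE Globecom*, 99–102.

[14] Landau, H.G. (1953). On dominance relations and the structure of animal societies III. *Bull. Math. Biophys.* **15**, 143–148.

[15] Liang, R. and R.F. Barber (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. *Ann. Statist.* **53**.

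[16] Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18**, 1269–1283.

[17] Numminen, R., I. Montoya Perez, I. Jambor, T. Pahikkala and A. Airola (2023). Quicksort leave-pair-out cross-validation for ROC curve analysis. *Comput. Statist.* **38**.

[18] Sadinle, M., J. Lei and L. Wasserman (2019). Least ambiguous set-valued classifiers with bounded error levels. *J. Amer. Statist. Assoc.* **114**, 223–234.

[19] Tibshirani, R.J., R.F. Barber and A. Ramdas (2026). Conformal prediction through the lens of hypothesis testing: Universality, impossibility, and optimality. arXiv:2608.27310.

[20] Vovk, V. (2012). Conditional validity of inductive conformal predictors. *Proc. Asian Conf. Mach. Learn.*, 475–490.

[21] Vovk, V. (2015). Cross-conformal predictors. *Ann. Math. Artif. Intell.* **74**, 9–28.

[22] Vovk, V., A. Gammerman and G. Shafer (2005). *Algorithmic Learning in a Random World.* Springer, New York.

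[23] Wang, R. (2024). Testing with p\*-values: Between p-values, mid p-values, and e-values. *Bernoulli* **30**, 1313–1346.
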